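\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\val}{\operatorname{val}}
\newcommand{\spare}{\operatorname{spare}}
\newcommand{\prob}{1|r_j,\mathrm{pmtn}|\sum_j U_j}

\title{A Cubic Barrier for Preemptively Minimizing\\ the Number of Tardy Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the scheduling problem $\prob$, we have $n$ jobs with release dates, due dates and processing times, and a single preemptive machine should finish as many of them on time as possible.
Without release dates, the Moore--Hodgson algorithm [Manag.\ Sci., 1968] does this in $O(n\log n)$ time.
With release dates, a sequence of algorithms by Lawler, Baptiste and Vakhania stopped at $O(n^3\log n)$ in 2009, and no superlinear lower bound was known.
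We prove that an $O(n^c)$ algorithm would find minimum-weight $3k$-cliques in $h$-vertex graphs in $O(h^{c(k+2)}\log h)$ time.
Under the standard clique hypotheses, the problem therefore needs $n^{\omega-o(1)}$ time in general and $n^{3-o(1)}$ time for combinatorial algorithms.
The latter bound matches the best published running time.
Both bounds hold even if all numbers in the input are at most $n^5$.
\end{abstract}

\section{Introduction}
Finishing as many jobs as possible on time is one of the oldest objectives in scheduling.
An instance consists of $n$ jobs, and job $j$ has an integer release date $r_j\ge0$, due date $d_j$ and processing time $p_j\ge1$.
We call $[r_j,d_j]$ the \emph{window} of $j$ and $p_j$ its \emph{size}.
The machine works on one job at a time and may interrupt and resume jobs at no cost.
A set of jobs is \emph{feasible} if each of its jobs can be processed completely inside its window.
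The task is to find a largest feasible set.
In three-field notation this is $\prob$, and it is also known as preemptive throughput maximization.

If all release dates are equal, the Moore--Hodgson algorithm \cite{Moore} solves the problem in $O(n\log n)$ time.
Lawler obtained the same bound for similarly ordered windows and for nested windows \cite{Lawler83,Lawler94}.
For general windows much more time has been needed.
Lawler's dynamic program takes $O(n^5)$ time \cite{Lawler90}, Baptiste's takes $O(n^4)$ time \cite{Baptiste}, and Vakhania published a combinatorial algorithm with running time $O(n^3\log n)$ \cite{Vakhania}.
This leaves the question whether release dates make the problem harder at all, or whether the right generalization of the Moore--Hodgson algorithm has just not been found.
To our knowledge, nothing ruled out a near-linear algorithm.

We answer this question with a reduction from clique problems.
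Jobs have no weights, so the reduction first has to create them.
We add many jobs of a common size $\lambda$ that may run at any time, after which every other job $j$ is effectively worth $\lambda-p_j$.
This lets us build a gadget of $O(N)$ jobs whose best solutions encode a number between $0$ and $N-1$.
Chains of such gadgets copy a number along the time axis, and jobs with nested windows compare the numbers in three chains.
We work on a word RAM with words of logarithmic length and write $d_{\max}$ for the largest due date.

\begin{theorem}\label{thm:main}
Let $c\ge1$, and suppose that the optimal value of $\prob$ can be computed in $O(n^c)$ time on instances with $d_{\max}\le n^5$.
Let $k\ge\nu\ge1$ be fixed integers.
Then the minimum weight of a $3k$-clique in a graph with $h$ vertices and integer edge weights in $[-h^\nu,h^\nu]$ can be computed in $O(h^{c(k+2)}\log h)$ time.
The reduction is deterministic and combinatorial.
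\end{theorem}

Let $\omega$ be the exponent of matrix multiplication.
The \emph{$k$-Clique hypothesis} says that there is no $\varepsilon>0$ such that, for all large $K$, cliques of size $K$ can be detected in $O(h^{(\omega/3-\varepsilon)K})$ time.
The \emph{combinatorial $k$-Clique hypothesis} says the same for combinatorial algorithms and time $O(h^{(1-\varepsilon)K})$; see \cite{ABV}.
As usual, ``combinatorial'' is an informal term that excludes algebraic methods such as fast matrix multiplication.

\begin{corollary}\label{cor:main}
Let $\varepsilon>0$.
Under the $k$-Clique hypothesis, $\prob$ has no $O(n^{\omega-\varepsilon})$ algorithm.
Under the combinatorial $k$-Clique hypothesis, it has no combinatorial $O(n^{3-\varepsilon})$ algorithm.
\end{corollary}

Together with the bound of \cite{Vakhania}, this fixes the exponent of combinatorial algorithms at $3$.
We have not re-verified that algorithm, and some recent papers still quote Baptiste's bound \cite{BHM}.
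None of our proofs uses either upper bound.

Because Theorem~\ref{thm:main} handles edge weights, it also gives a nearly cubic barrier for arbitrary algorithms.
Alman and Vassilevska Williams recently refuted the Min-Weight Clique hypothesis \cite{AV}, and we do not assume it.
The savings are small, however: with the triangle algorithm of \cite{Majdoddin}, the best one we know of, the problem takes $h^{2.9945k+o(1)}$ time.
An $O(n^{2.99})$ scheduling algorithm of any kind would beat this for all large $k$.

\subsection{Related Work}
With job weights the problem contains knapsack.
Lawler \cite{Lawler90} solves it in $O(nr_{\#}^2W^2)$ time, where $r_{\#}$ is the number of distinct release dates and $W$ is the total weight.
Without preemption, even feasibility is strongly NP-hard; see \cite{LS} for these classical results.
Without release dates and weights, the problem has a matroid-like structure that explains why greedy algorithms work \cite{MP}.

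The closest earlier lower bounds concern pseudopolynomial algorithms for NP-hard scheduling problems.
Abboud, Bringmann, Hermelin and Shabtay \cite{ABHS} treat $1||\sum_jw_jU_j$ and several related problems, and Bringmann, D\"urr and W\k{e}grzycki \cite{BDW} treat parallel machines.
These bounds rest on the hardness of Subset Sum and its relatives.
They do not apply to our problem, which is solvable in strongly polynomial time.

We borrow two ideas.
Viewing a $3k$-clique as a triangle of $k$-cliques is due to Ne\v{s}et\v{r}il and Poljak \cite{NP}.
Placing the three $k$-cliques on a line and comparing them by three non-crossing families of nested checks follows the lower bounds of Abboud, Backurs and Vassilevska Williams for parsing and RNA folding \cite{ABV}.
Our contribution is to realize such a scheme with unweighted jobs and machine capacity as the only constraint.

\paragraph{Organization of the Paper}
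Section~\ref{sec:structure} introduces job values and the basic gadget.
Section~\ref{sec:reduction} assembles the gadgets and proves Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} lists what remains open.

\section{Structure of a Selector}\label{sec:structure}
We write $[m]=\{1,\dots,m\}$, and $p(S)$ for the total size of a job set $S$.
If $S$ is feasible, then the jobs of $S$ whose windows lie in an interval $I$ have total size at most $|I|$.
The \emph{tight job} on an interval $I$ has window $I$ and size $|I|$.

Throughout this section, $m,R,\eta,\lambda$ are positive integers such that $\lambda$ is even and
\begin{equation}\label{eq:scales}
  \eta\ge 2(2m+1)R,\qquad \lambda\ge100\,m\eta .
\end{equation}
The \emph{value} of a job is $\val(j)=\lambda-p_j$, so $\val(S)=\lambda|S|-p(S)$.
The first lemma allows us to maximize value instead of cardinality.

\begin{lemma}\label{lem:filler}
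Let $J$ be a set of jobs with windows in $[0,T_0]$, and let $\Omega$ be an integer.
Let $T\ge T_0$ be the smallest integer for which $\lambda$ divides $T+\Omega$.
Add $\lfloor T/\lambda\rfloor$ \emph{fillers} with window $[0,T]$ and size $\lambda$.
The resulting instance has a feasible set of at least $(T+\Omega)/\lambda$ jobs if and only if $J$ has a feasible subset of value at least $\Omega$.
\end{lemma}
\begin{proof}
A feasible set $S\subseteq J$ leaves $T-p(S)$ idle time in $[0,T]$.
Its largest extension by fillers therefore has $|S|+\lfloor (T-p(S))/\lambda\rfloor=\lfloor (T+\val(S))/\lambda\rfloor$ jobs.
\end{proof}

A \emph{selector} is specified by a set $X\subseteq\{0,\dots,m\}$ of \emph{states} with $0\in X$ and by an integer function $\pi\colon\{0,\dots,m\}\to[-R,R]$.
Put $\eta_i=\eta$ for $i\in X$ and $\eta_i=2\eta$ for $i\notin X$, and put $\delta_i=\pi(i)-\pi(i-1)$.
The selector occupies a time interval that is divided, from left to right, into
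\[
  \text{cell }0,\ \text{link }0,\ \text{cell }1,\ \text{link }1,\ \dots,\ \text{cell }m,\ \text{link }m,\ \text{cell }m+1 .
\]
Cell $0$ has length $2\eta+\pi(0)$ and no job.
Cell $i\in[m]$ has length $\lambda-\eta_i+\delta_i$, and cell $m+1$ has length $\lambda/2$.
Each of the cells $1,\dots,m+1$ has a tight job, and the job of cell $m+1$ is called the \emph{plug}.
Link $i$ has length $15\eta_i$ and four jobs.
Measured from the start of the link in units of $\eta_i$, they are
\[
\begin{array}{l|cccc}
 & \text{left} & \text{right} & \text{middle} & \text{spanning}\\\hline
\text{window} & [-1,6] & [9,16] & [5,10] & [0,15]\\
\text{size} & 7 & 7 & 5 & 10
\end{array}
\]
The left and right jobs form the \emph{short pair}, of total size $14\eta_i$.
The other two form the \emph{long pair}, which fills the link exactly; see Figure~\ref{fig:link}.
The left job overlaps the middle job, and it leaves only $9\eta_i$ time for the spanning job.
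The same holds for the right job.
Hence a feasible set uses jobs from at most one pair of each link.
Moreover, the short pair of link $i$ excludes the jobs of both cell $i$ and cell $i+1$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=.5cm,y=.6cm]
  \draw (-5,0) rectangle node{cell $i$} (0,1);
  \draw[dashed] (0,0) rectangle node{spanning} (5,1);
  \draw (5,0) rectangle node{middle} (10,1);
  \draw[dashed] (10,0) rectangle node{spanning} (15,1);
  \draw (15,0) rectangle node{cell $i+1$} (20,1);
  \draw (-1,-1.4) rectangle node{left} (6,-.4);
  \draw (9,-1.4) rectangle node{right} (16,-.4);
\end{tikzpicture}
\caption{The two pairs of link $i$. The short pair (bottom) saves $\eta_i$ time, but it needs both neighboring cells to be empty. This rewards keeping the empty cells together.}
\label{fig:link}
\end{figure}

For $x\in X$, the \emph{canonical set} $S_x$ consists of the short pairs of links $0,\dots,x-1$, the long pairs of links $x,\dots,m$, and the jobs of cells $x+1,\dots,m+1$.
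The \emph{tail} in state $x$ is the interval from the start of cell $x+1$ to the end of the selector.

\begin{lemma}\label{lem:canonical}
For every $x\in X$, the set $S_x$ is feasible and leaves $2\eta+\lambda x+\pi(x)$ idle time in the selector.
Each of the cells $1,\dots,x$ has at least $\lambda-7\eta$ idle time.
The tail is completely filled by jobs of $S_x$ whose windows lie in the tail.
\end{lemma}
\begin{proof}
The short pairs in $S_x$ extend only into the empty cells $0,\dots,x$, by at most $2\eta$ on each side.
Cell $0$ has length at least $\eta=\eta_0$, and the cells $1,\dots,m$ have length at least $\lambda-3\eta$.
This gives feasibility and the bound for single cells.
The tail consists of occupied cells and of links with long pairs.
The total idle time is
\[
  2\eta+\pi(0)+\sum_{i=1}^x(\lambda-\eta_i+\delta_i)+\sum_{i=0}^{x-1}\eta_i=2\eta+\lambda x+\pi(x),
\]
because $\eta_0=\eta_x=\eta$.
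\end{proof}

Next we show that all other sets are clearly worse.

\begin{lemma}\label{lem:selector}
For every selector there is an integer $\gamma$ such that $\val(S_x)=\gamma+\pi(x)$ for all $x\in X$, and every other feasible set of its jobs has value at most $\gamma-\eta/2$.
\end{lemma}
\begin{proof}
Define
\[
  \gamma_0=\frac{\lambda}{2}+\sum_{i=0}^m(2\lambda-14\eta_i)-\sum_{i=1}^m\delta_i,
  \qquad \gamma=\gamma_0-\pi(0)-\eta .
\]
Let $S$ be feasible.
Let $F$ be the set of all $i\in\{0,\dots,m\}$ for which $S$ has no job of cell $i$, so $0\in F$.
Put $\Delta=\sum_{i\in F\setminus\{0\}}\delta_i$.
The jobs of the cells $1,\dots,m$ contribute
\[
  \sum_{i\in[m]\setminus F}\eta_i-\sum_{i=1}^m\delta_i+\Delta
\]
to $\val(S)$.
The plug has value $\lambda/2$.
Link $i$ contributes $2\lambda-14\eta_i$ with its short pair, $2\lambda-15\eta_i$ with its long pair, and at most $\lambda\le 2\lambda-14\eta_i-\lambda/2$ otherwise.

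If the plug is missing or some link has no complete pair, then
\[
  \val(S)\le\gamma_0+\Delta+2m\eta-\lambda/2\le\gamma_0+\Delta-2\eta .
\]
Now assume that neither happens.
For $i\in[m]\setminus F$, link $i$ uses its long pair, and the loss of $\eta_i$ cancels against the term $\eta_i$ of the cell.
Let $F'$ be the set of all $i\in F$ for which link $i$ uses its long pair.
Then
\[
  \val(S)=\gamma_0+\Delta-\sum_{i\in F'}\eta_i .
\]
Every $i\in F$ with $i+1\notin F$ belongs to $F'$, and in particular $\max F$ does.
If the last sum is less than $2\eta$, then $F'=\{x\}$ for some $x\in X$.
This forces $F=\{0,\dots,x\}$ and $S=S_x$.
For this set, $\Delta=\pi(x)-\pi(0)$ and $\val(S)=\gamma+\pi(x)$.

Every set that is not canonical thus has value at most
\[
  \gamma_0+\Delta-2\eta=\gamma+\pi(0)+\Delta-\eta\le\gamma+(2m+1)R-\eta\le\gamma-\eta/2 . \qedhere
\]
\end{proof}

\section{The Reduction}\label{sec:reduction}
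We reduce from an intermediate problem that we call \textsc{Cheap Triple}.
Let $U=\{0,\dots,N-1\}$.
For each of the three pairs $(a,a')\in\{(1,2),(2,3),(1,3)\}$ we are given $q\ge1$ \emph{tests}.
A test consists of two sets $A,A'\subseteq U$ and a nonnegative integer cost.
A triple $(u_1,u_2,u_3)\in U^3$ \emph{fails} this test if $u_a\in A$ and $u_{a'}\in A'$.
The cost of a triple is the total cost of the tests it fails.
Let $C$ be the total cost of all tests.
Given an integer $\tau$ with $0\le\tau\le C$, we must decide whether some triple has cost at most $\tau$.

\begin{theorem}\label{thm:triple}
With $O(qN)$ arithmetic operations, an instance of \textsc{Cheap Triple} can be transformed into an equivalent instance of the decision version of $\prob$ with $n=\Theta(qN)$ jobs and $d_{\max}=O(N^4q^3(C+1))$.
\end{theorem}

Section~\ref{sec:instance} describes the instance, and Section~\ref{sec:config} determines its feasible sets of high value.
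Section~\ref{sec:proofs} then proves the theorems.

\subsection{Construction of the Instance}\label{sec:instance}
We fix the parameters
\[
  Q=2C+1,\quad L=2q,\quad m=6N,\quad R=12NLQ,\quad \eta=100\,mLR,\quad \lambda=100\,m\eta ,
\]
which satisfy \eqref{eq:scales}.

\paragraph{Chains and zones.}
The time axis consists of three consecutive \emph{chains}.
Chain $a$ will encode $u_a$.
Each chain consists of $2L+1$ consecutive intervals called \emph{zones}, whose \emph{levels} from left to right are
\[
  1,\,2,\,\dots,\,L,\ L+1,\ L,\,\dots,\,2,\,1 .
\]
The zone of level $L+1$ is the \emph{middle zone}.
The $L$ zones on either side of it form the left and the right \emph{arm}.
A zone $Z$ of level $\ell$ has the \emph{price} $\kappa_Z=(L+2-\ell)Q$.

Between any two adjacent zones of the same chain there is a \emph{gate}.
If the two zones have levels $\ell+1$ and $\ell$, then the first is the \emph{home} of the gate and the second is its \emph{target}.
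We say that the gate has level $\ell$ and belongs to the arm of its target.
Thus gates point towards the nearer end of their chain.

Each zone $Z$ is the disjoint union of the following intervals:
\begin{itemize}
\item For each gate with home $Z$, a selector whose plug touches the target zone. For gates of a left arm, the selector is mirrored in time.
\item One more selector, the \emph{absorber} of $Z$.
\item An empty \emph{gap}, whose length is fixed in Lemma~\ref{lem:spare}.
\end{itemize}
In addition, $Z$ has $m$ \emph{ballast jobs} with window $Z$ and size $\lambda/2$.
The absorber has the function $\pi(z)=-\kappa_Zz$.
Its states are $0,\dots,m$ if $Z$ has level $1$, and $0,1,2$ otherwise.

\paragraph{Tests.}
Every test gets two gates of its own.
The $\ell$th test of a pair $(a,a')$ gets a gate of the right arm of chain $a$, which is given the set $A$, and a gate of the left arm of chain $a'$, which is given the set $A'$.
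Both gates have level $\ell$ for the pairs $(1,2)$ and $(2,3)$, and level $q+\ell$ for the pair $(1,3)$.
Both gates $g$ are also given the cost of the test as their cost $c_g$.
All remaining gates are given the empty set and cost $0$.
Hence $\sum_gc_g=2C<Q$.

The \emph{range} $I$ of a test is the smallest interval that contains the targets of its two gates.
Any two ranges are nested or disjoint, and every range of the pair $(1,3)$ contains all ranges of the other two pairs.
Each test has a \emph{test job} whose window is its range.
The first test jobs of the pairs $(1,2)$ and $(2,3)$ have size $Q$, the first one of $(1,3)$ has size $(2q+3)Q$, and all others have size $2Q$.

For a union $I$ of consecutive zones, let $\theta(I)$ be the total size of the test jobs whose windows lie in $I$.
Let $\mu(I)$ be the number of zones in $I$ that are not middle zones.
For the $\ell$th range of $(1,2)$ or $(2,3)$ we have $\mu(I)=2\ell$ and $\theta(I)=(2\ell-1)Q$.
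For the $\ell$th range of $(1,3)$ we have $\mu(I)=6q+2\ell$ and $\theta(I)=\bigl(2(2q-1)+(2q+3)+2(\ell-1)\bigr)Q$.
So every range satisfies
\begin{equation}\label{eq:demand}
  \theta(I)=(\mu(I)-1)\,Q .
\end{equation}

\paragraph{Gates.}
The states of the selector of a gate $g$ are the numbers
\[
  x=2s,\qquad\text{where } s=3v+b,\quad v\in U,\quad b\in\{0,1\}.
\]
Number the gates of each chain from left to right.
In state $x$, an odd gate \emph{shows} the element $v$, and an even gate shows $N-1-v$.
The \emph{flag} $f$ of the gate is $1$ if $b=0$ and the shown element lies in the set given to $g$.
Otherwise $f=0$.
The bit $b$ will be used to pay for a failed test.

Let $Z$ be the home of $g$ and $Z'$ its target.
For the states $x$ we define
\[
  \alpha(x)=-\kappa_{Z'}s-Qf,\qquad \beta(x)=-\kappa_Zs+Qf+c_g(1-b),
\]
and we set $\alpha(x)=\beta(x)=0$ for all other $x\in\{0,\dots,m\}$.
The selector of $g$ has the function $\pi=\alpha+\beta$.
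Since $s\le3N$ and all prices are at most $(L+1)Q$, all functions $\alpha$, $\beta$ and $\pi$ in the construction have absolute value at most $R$.

Finally, $g$ has $m$ \emph{carriers}.
Carrier $i\in[m]$ has size $\lambda/2+\alpha(i)-\alpha(i-1)$.
Its window is the smallest interval that contains both cell $i$ of the selector and the target $Z'$.
If cell $i$ is empty, the carrier fits into it.
Otherwise it has to move on towards the target.
In this way, a single state controls the load of two zones.

\medskip
Let $J$ be the set of all jobs defined so far.
Ballast jobs, test jobs and carriers are called \emph{plain}.
Each plain job has size at most $\lambda/2+2R$, and therefore value at least $\eta$.

\subsection{Configurations}\label{sec:config}
A \emph{configuration} $\sigma$ chooses a state for every selector.
Its job set $S_\sigma$ consists of the corresponding canonical sets and all plain jobs.
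We write $x_g,s_g,v_g,b_g,f_g$ for the quantities of gate $g$, and $z_Z$ for the state of the absorber of $Z$.
The \emph{excess} of a zone is
\[
  t(Z)=z_Z+\sum_{g\text{ with home or target }Z}s_g-(3N-1).
\]
We call $\sigma$ \emph{balanced} if $t(Z)=0$ for all zones.

\begin{lemma}\label{lem:balanced}
In a balanced configuration, all gates of a chain show the same element.
Conversely, for every triple $(u_1,u_2,u_3)$ and every choice of the bits $b_g$, there is a balanced configuration with these bits in which all gates of chain $a$ show $u_a$, for $a=1,2,3$.
\end{lemma}
\begin{proof}
A zone $Z$ of level at least $2$ lies between two consecutive gates $g$ and $g'$, and
\[
  t(Z)=3\bigl(v_g+v_{g'}-(N-1)\bigr)+(b_g+b_{g'}+z_Z-2).
\]
The last bracket lies in $[-2,2]$.
So $t(Z)=0$ holds exactly if $v_g+v_{g'}=N-1$ and $z_Z=2-b_g-b_{g'}$.
The first condition says that $g$ and $g'$ show the same element, and the second can always be met by a state of the absorber.
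A zone of level $1$ has a single gate $g$, and the state $z_Z=3N-1-s_g$ makes its excess zero.
\end{proof}

We \emph{book} each job of $S_\sigma$, except for the test jobs, in one zone.
Selector jobs and ballast jobs are booked in the zone that contains their window.
Carrier $i$ of gate $g$ is booked in the home of $g$ if $i\le x_g$, and in the target of $g$ otherwise.
Let $\spare(Z)$ be $|Z|$ minus the total size of the jobs booked in $Z$.
Define also
\[
  e(Z)=\sum_{g\text{ with target }Z}Q(1-f_g)+\sum_{g\text{ with home }Z}\bigl(Qf_g+c_g(1-b_g)\bigr).
\]
A middle zone is the target of no gate and the home of two.
Every other zone is the target of one gate and the home of at most one.
Hence $0\le e(Z)\le3Q$.

\begin{lemma}\label{lem:spare}
The gap lengths can be chosen as integers in $[0,2m\lambda]$ such that, for every configuration and every zone,
\[
  \spare(Z)=(\lambda-\kappa_Z)\,t(Z)+e(Z).
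\]
\end{lemma}
\begin{proof}
We list the contributions to $\spare(Z)$, using Lemma~\ref{lem:canonical}.
The ballast contributes $-m\lambda/2=-3N\lambda$, and the absorber contributes $2\eta+(\lambda-\kappa_Z)z_Z$.
The carriers $1,\dots,x$ of a gate have total size $\lambda x/2+\alpha(x)-\alpha(0)$.
Thus a gate with home $Z$ contributes
\[
  2\eta+\lambda x+\pi(x)-\bigl(\lambda x/2+\alpha(x)-\alpha(0)\bigr)
  =2\eta+\alpha(0)+(\lambda-\kappa_Z)s+Qf+c_g(1-b).
\]
Since $m$ is not a state of a gate, $\alpha(m)=0$.
So a gate with target $Z$ contributes
\[
  -\bigl(\lambda(m-x)/2-\alpha(x)\bigr)=-3N\lambda-Q+(\lambda-\kappa_Z)s+Q(1-f).
\]
Without the gap, the sum of all contributions is $(\lambda-\kappa_Z)t(Z)+e(Z)+\xi_Z$, where
\[
  \xi_Z=(\lambda-\kappa_Z)(3N-1)-3N\lambda+2\eta+\sum_{g\text{ with home }Z}\bigl(2\eta+\alpha_g(0)\bigr)-\sum_{g\text{ with target }Z}(3N\lambda+Q).
\]
This number does not depend on the configuration, and $-2m\lambda\le\xi_Z\le-\lambda+6\eta+2R<0$.
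We give the gap length $-\xi_Z$.
\end{proof}

The instance $J$ is now complete.
For a union $I$ of zones, let $t(I)$, $e(I)$ and $\spare(I)$ denote the sums over its zones.
We call a union $I$ of consecutive zones \emph{closed} if no gate has its home in $I$ and its target outside of $I$.
Every range is closed.

\begin{lemma}\label{lem:closed}
If $S_\sigma$ is feasible and $I$ is closed, then $\spare(I)\ge\theta(I)$.
\end{lemma}
\begin{proof}
At most two gates have their target in $I$ and their home outside of $I$.
Their tails are adjacent to $I$.
Let $I^+$ be the union of $I$ and these tails.

Every job booked in $I$ has its window in $I^+$.
This is clear for selector jobs, for ballast jobs, and for the carriers of gates whose home and target both lie in $I$.
As $I$ is closed, any other such job is a carrier $i>x_g$ of one of the gates above, and its cell $i$ lies in the tail of $g$.

By Lemma~\ref{lem:canonical}, the tails are filled by further jobs of $S_\sigma$ whose windows lie in $I^+$.
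Counting the test jobs as well, the jobs of $S_\sigma$ with windows in $I^+$ have total size at least $|I^+|-\spare(I)+\theta(I)$.
By feasibility, this is at most $|I^+|$.
\end{proof}

\begin{lemma}\label{lem:tests}
Let $\sigma$ be balanced.
Then $S_\sigma$ is feasible if and only if there is no test whose two gates both have flag $1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:spare}, we have $\spare(Z)=e(Z)\ge0$ for all zones.
Consider a test with range $I$ and gates $g,g'$.
Every gate other than $g,g'$ that contributes to $e(I)$ has both its home and its target in $I$, so its flag cancels.
Exactly $\mu(I)$ gates have their target in $I$.
Hence
\[
  \spare(I)=\bigl(\mu(I)-f_g-f_{g'}\bigr)Q+\rho\qquad\text{for some } 0\le\rho\le2C<Q .
\]
By \eqref{eq:demand}, $\spare(I)\ge\theta(I)$ holds if and only if $f_g+f_{g'}\le1$.
Lemma~\ref{lem:closed} now shows that the condition is necessary.

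For sufficiency, first schedule the canonical sets.
Run each carrier $i\le x_g$ in its empty cell $i$, which is possible because $\lambda/2+2R\le\lambda-7\eta$.
The jobs that are booked in a zone $Z$ and still unscheduled are ballast jobs and incoming carriers.
Their windows contain $Z$, and they fit into its idle time since $\spare(Z)\ge0$.
Afterwards, each zone $Z$ has exactly $\spare(Z)$ idle time.
Finally, schedule the test jobs in order of increasing window length.
When the job with window $I$ is scheduled, only test jobs with windows in $I$ have used idle time in $I$.
The job therefore fits, because $\spare(I)\ge\theta(I)$.
\end{proof}

It remains to show that a high value forces a balanced configuration.
Let $\Gamma$ be the sum of the constants $\gamma$ from Lemma~\ref{lem:selector} over all selectors, plus the total value of the plain jobs.
Put
\[
  \Omega^*=\Gamma-(3N-1)\sum_Z\kappa_Z+2C .
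\]
Adding the functions $\pi$ of all selectors, we obtain for every configuration
\begin{equation}\label{eq:value}
  \val(S_\sigma)=\Gamma-\sum_Z\kappa_Z\bigl(t(Z)+3N-1\bigr)+\sum_gc_g(1-b_g)
  =\Omega^*-\sum_Z\kappa_Z\,t(Z)-\sum_gc_gb_g .
\end{equation}

\begin{lemma}\label{lem:structure}
If $S\subseteq J$ is feasible and $\val(S)\ge\Omega^*-\tau$, then $S=S_\sigma$ for a balanced configuration $\sigma$.
\end{lemma}
\begin{proof}
There are $12L+3\le15L$ selectors and $6L+3\le8L$ zones.
Since $(3N-1)\kappa_Z\le R$ and $\tau\le C$, we have $\Omega^*-\tau\ge\Gamma-8LR$.
Suppose that $S$ misses a plain job or is not canonical on some selector.
Then Lemma~\ref{lem:selector} gives $\val(S)\le\Gamma+15LR-\eta/2<\Gamma-8LR$, a contradiction.
So $S=S_\sigma$ for some configuration $\sigma$.

Let $\mathcal I$ consist of the three chains and, for every arm and every $\ell\in[L]$, the union of the zones of level at most $\ell$ in this arm.
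All these intervals are closed.
For every zone we have $|t(Z)|\le6N$, and thus $|\spare(Z)-\lambda t(Z)|\le2R$ by Lemma~\ref{lem:spare}.
For $I\in\mathcal I$, Lemma~\ref{lem:closed} gives
\[
  0\le\spare(I)\le\lambda\,t(I)+2R(2L+1)<\lambda\,(t(I)+1).
\]
As $t(I)$ is an integer, $t(I)\ge0$.

A zone of level $\ell$ lies in exactly $L+2-\ell$ members of $\mathcal I$.
By the choice of the prices and by \eqref{eq:value},
\[
  Q\sum_{I\in\mathcal I}t(I)=\sum_Z\kappa_Z\,t(Z)\le\tau<Q .
\]
Hence $t(I)=0$ for all $I\in\mathcal I$.
Taking differences along each arm shows that $t(Z)=0$ for the zones of the arms.
Subtracting both arms from their chain shows the same for the middle zones.
\end{proof}

\subsection{From Cliques to Schedules}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:triple}]
We claim that $J$ has a feasible subset of value at least $\Omega^*-\tau$ if and only if some triple has cost at most $\tau$.

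Suppose first that such a triple exists.
For each test that it fails, set $b_g=1$ for one of the two gates of the test.
Set all other bits to $0$, and take the balanced configuration $\sigma$ from Lemma~\ref{lem:balanced}.
No test has two flags equal to $1$, so $S_\sigma$ is feasible by Lemma~\ref{lem:tests}.
By \eqref{eq:value}, its value is $\Omega^*$ minus the cost of the triple.

Conversely, let $S$ be feasible with $\val(S)\ge\Omega^*-\tau$.
By Lemmas~\ref{lem:structure} and~\ref{lem:balanced}, $S=S_\sigma$ for a balanced configuration whose chains show a triple $(u_1,u_2,u_3)$.
If this triple fails a test, then one of the two gates of the test has $b_g=1$.
Otherwise both flags would be $1$, contradicting Lemma~\ref{lem:tests}.
The cost of the triple is therefore at most $\sum_gc_gb_g$, which is at most $\tau$ by \eqref{eq:value}.

Now apply Lemma~\ref{lem:filler} with $\Omega=\Omega^*-\tau$.
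There are $\Theta(L)$ zones, each with $\Theta(m)$ jobs and length $O(m\lambda)$.
So $T=O(Lm\lambda)=O(N^4q^3Q)$, there are $O(Lm)$ fillers, and $n=\Theta(qN)$.
All lengths and constants are given by explicit sums with $O(qN)$ terms in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding $h^\nu$ to every edge weight changes the weight of all $3k$-cliques by the same amount.
We may thus assume that the weights lie in $[0,2h^\nu]$.
Let $M=2h^\nu\binom{3k}{2}+1$.
For vertices $y,y'$, let $w(y,y')$ be the weight of the edge $yy'$ if it exists.
Otherwise, and in particular for $y=y'$, let $w(y,y')=M$.
Identify $U$ with the family of $k$-element vertex sets, so $N=\binom hk$.
We create two kinds of tests.
\begin{itemize}
\item For all $a<a'$ and all ordered pairs $(y,y')$, a test of cost $w(y,y')$ that is failed if $y\in u_a$ and $y'\in u_{a'}$.
\item For all $a$ and all two-element sets $\{y,y'\}$, a test of cost $w(y,y')$ that is failed if $\{y,y'\}\subseteq u_a$. We attach it to one pair that contains $a$ and use $U$ as its other set.
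\end{itemize}
After padding with tests of cost $0$, each pair has $q=2h^2$ tests, and $M\le C=O(h^{\nu+2})$.
A triple has cost less than $M$ if and only if its three sets are disjoint and together form a clique.
In that case, its cost is the weight of the clique.

A binary search over $\tau\in\{0,\dots,M-1\}$ thus finds the minimum weight, or shows that there is no $3k$-clique, with $O(\log h)$ applications of Theorem~\ref{thm:triple}.
Each scheduling instance has $n=\Theta(h^{k+2})$ jobs and $d_{\max}=O(h^{4(k+2)+\nu})$.
Since $\nu\le k$, we have $d_{\max}\le n^5$ for all large $h$.
The total time is $O(h^{c(k+2)}\log h)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
To detect a $K$-clique, add up to two vertices adjacent to all others so that the clique size becomes $3k$, and give all edges weight $0$.
By Theorem~\ref{thm:main}, an $O(n^c)$ scheduling algorithm solves this in $h^{cK/3+O(1)}$ time, where the $O(1)$ term does not depend on $K$.
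For large $K$, this contradicts the first hypothesis if $c<\omega$.
It contradicts the second one if $c<3$ and the algorithm is combinatorial.
\end{proof}

Theorem~\ref{thm:triple} also gives a lower bound that does not depend on cliques.

\begin{corollary}
If $\prob$ can be solved in $O(n^c)$ time with $c\ge1$, then an orthogonal pair in two lists of $N$ vectors from $\{0,1\}^q$ can be detected in $O((qN)^c)$ time.
\end{corollary}
\begin{proof}
Let $u_1$ and $u_2$ index the two lists.
For each coordinate, create a test of cost $1$ that is failed if both vectors have a $1$ there.
Give cost $0$ to all tests of the other two pairs, and take $\tau=0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Under the clique hypotheses, release dates raise the complexity of minimizing the number of tardy jobs from near-linear to $n^{\omega-o(1)}$ or more, even with preemption.
For combinatorial algorithms the lower bound is $n^{3-o(1)}$, which matches the best published running time.

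For unrestricted algorithms we do not determine the exponent.
Can the new subcubic algorithms for the $(\min,+)$-product \cite{AV} be used to solve $\prob$ in $O(n^{3-\varepsilon})$ time?
By Theorem~\ref{thm:main}, any such algorithm must also beat brute force for minimum-weight cliques.
Our instances also need precise processing times, and a yes-instance may exceed a no-instance by only one job.
It therefore remains open how fast the problem can be solved when $d_{\max}=O(n)$, and whether it has an approximation scheme with running time $n\cdot\operatorname{poly}(\log n,1/\varepsilon)$.

\section*{Declaration of Generative AI Use}
This paper, including its proofs, was written by an AI model.
It has not been refereed or formally verified.

\end{document}
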